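# Repeated quantum interactions as an Euler scheme

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short proof of the theorem of Attal and Pautrat on the convergence of repeated quantum interactions to a quantum Langevin equation. On a coherent vector, the Langevin equation becomes a linear integral equation, and the repeated interactions are exactly an Euler scheme for it. The theorem then follows from the Cauchy–Schwarz inequality and Gronwall's lemma, for all times and all square integrable test functions. No discrete stochastic calculus, cocycle property, semigroup theory or chaos expansion is used. The same estimate gives convergence in norm on coherent vectors, with a rate and without unitarity. We deduce the strong convergence of unitary interactions and the limit of the Hamiltonians which combine weak coupling and low density.

## Contents

I. **Introduction**

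II. **Dynamics on the chain**

- II.1 The discrete evolution
- II.2 The three time scales

III. **From the chain to the field**

- III.1 Coherent vectors and embedding
- III.2 The Langevin equation

IV. **Convergence theorems**

- IV.1 Convergence of matrix elements
- IV.2 Strong convergence
- IV.3 Weak coupling and low density

## I. Introduction

The approximation of quantum stochastic differential equations ([H-P]) by chains of quantum systems goes back at least to Parthasarathy and Lindsay ([Pa1], [L-P]). Attal and Pautrat ([A-P]) used it to derive quantum Langevin equations from a Hamiltonian model, in which a small system meets the atoms of a chain one at a time, each for a duration $h$. Their main result, Theorem 13 of [A-P], states that the evolution converges between coherent vectors as $h\to0$, provided the rescaled elementary interaction converges. The interaction need not be unitary. Their proof projects quantum stochastic integrals onto the chain, estimates the correction terms so produced, and compares three discrete evolutions.

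Other proofs have been given since. Sinha and Sahu ([Sin], [Sah]) treat homomorphic walks by estimating the difference between each quantum noise and its discrete version. Belton ([Bel]) obtains strong convergence on coherent vectors by expanding both evolutions in multiple stochastic integrals. Bouten and van Handel ([BvH]) use the Trotter–Kato theorem, which allows unbounded coefficients in the unitary case.

The simplest proof we know of is that of Belton, Gnacik and Lindsay ([BGL]). They use the decomposition of the limit cocycle, on step functions, into products of semigroups, and approximate these by Euler's exponential formula. The jumps of the step functions need not lie on the grid and must be accounted for. General test functions and strong convergence require further arguments.

In this article we show that the two evolutions, applied to a coherent vector, satisfy equations of the form

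$$
x(s)=x(0)+\int_0^s Bx\,d\chi,\qquad y(s)=x(0)+\int_0^{h[s/h]}B_h\,y\,d\chi ,
$$

where $B_h\to B$ in $L^2$. The second equation has no remainder, so it is enough to subtract and apply Gronwall's lemma. We never have to construct the integral $d\chi$, because both equations are tested against a coherent vector and become ordinary integral equations.

This makes the cocycle property, the semigroup decomposition and the reduction to step functions unnecessary. We also stop the interaction at the time $t$ of interest and let $s$ run to infinity. The approximation of the field by the chain then needs no separate proof. Finally, changing a seminorm into a norm in the same estimate gives strong convergence.

Several ingredients are borrowed. The factorization of a walk on coherent vectors and the scaling of section II.2 are standard ([Pa1], [L-P], [BvH], [BGL]). Reading an operator equation as an equation for vectors is the point of view of Attal and Meyer ([A-M]), and Lemma 5 is a dual form of the Ito isometry. The comparison is modelled on the usual one for the Euler–Maruyama scheme ([K-P]), and a discrete Gronwall argument also occurs in [A-P]. Strong convergence without unitarity is due to Belton ([Bel]). Our contribution is the exact reduction above and the short proof it allows.

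Sections II and III contain the definitions. The main theorem is proved in subsection IV.1. In subsection IV.2 we obtain strong convergence, and in subsection IV.3 we treat the Hamiltonians of [A-P].

## II. Dynamics on the chain

### II.1 The discrete evolution

Let $\mathcal H_0$ and $\mathcal H=\mathbb C\Omega\oplus\mathcal H'$ be Hilbert spaces of any dimension, where $\Omega$ is a unit vector. Scalar products are linear on the right. For $v\in\mathcal H$, let $|v\rangle:\mathcal H_0\to\mathcal H_0\otimes\mathcal H$ be the map $b\mapsto b\otimes v$, and let $\langle v|$ be its adjoint. We do not distinguish an operator from its ampliations.

The chain is the space $T\Phi=\bigotimes_{n\ge1}\mathcal H$, with stabilizing vector $\Omega$. For each $h>0$ we are given a bounded operator $\mathbb L=\mathbb L(h)$ on $\mathcal H_0\otimes\mathcal H$. Let $\mathbb L_n$ act as $\mathbb L$ on $\mathcal H_0$ and the $n$-th site. The repeated interactions are described by

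$$
u_0=I,\qquad u_{n+1}=\mathbb L_{n+1}u_n .
$$

### II.2 The three time scales

Let $\Delta$ be the orthogonal projection of $\mathcal H_0\otimes\mathcal H$ onto $\mathcal H_0\otimes\mathcal H'$. Define $\Theta$ and $L_h$ by

$$
\Theta=\sqrt h\,(I-\Delta)+\Delta,\qquad \mathbb L=I+\Theta L_h\Theta .
$$

Our hypothesis is that, for some bounded operator $L$ on $\mathcal H_0\otimes\mathcal H$,

$$
\lim_{h\to0}\|L_h-L\|=0. \tag{H}
$$

To compare with [A-P], take an orthonormal basis $(X^i)$ of $\mathcal H$ with $X^0=\Omega$, and write $A^i_j=\langle X^j|A|X^i\rangle$. Then

$$
(L_h)^i_j=\frac{\mathbb L^i_j-\delta_{ij}I}{h^{\varepsilon_{ij}}},\qquad \varepsilon_{ij}=\tfrac12(\delta_{0i}+\delta_{0j}).
$$

Attal and Pautrat assume that $\sum_{i,j}\|L^i_j\|^2<\infty$ and $\sum_{i,j}\|(L_h)^i_j-L^i_j\|^2\to0$. This implies (H), since $\|A\|^2\le\sum_{i,j}\|A^i_j\|^2$ for any operator matrix $A$.

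For $v,w\in\mathcal H'$ we have $\Theta|\Omega+\sqrt h\,v\rangle=\sqrt h\,|\Omega+v\rangle$, and therefore

$$
\langle\Omega+\sqrt h\,v|\,\mathbb L\,|\Omega+\sqrt h\,w\rangle
=I+h\,\langle\Omega+v|(\Delta+L_h)|\Omega+w\rangle. \tag{1}
$$

This identity also holds with $\mathbb L$ replaced by $I$ and $L_h$ by $0$.

## III. From the chain to the field

### III.1 Coherent vectors and embedding

The field $\Phi$ is the symmetric Fock space over $L^2=L^2(\mathbb R_+;\mathcal H')$ (see [Pa2]). Its coherent vectors $\varepsilon(\phi)$, $\phi\in L^2$, form a total set, depend continuously on $\phi$, and satisfy

$$
\langle\varepsilon(\phi),\varepsilon(\psi)\rangle=e^{\langle\phi,\psi\rangle}.
$$

When $\mathbb R_+$ is cut into intervals, $\Phi$ is the tensor product of the Fock spaces over these intervals, and coherent vectors factorize accordingly. We put

$$
\phi_{s]}=\phi\,1_{[0,s]},\qquad \hat\phi(s)=\Omega+\phi(s),\qquad \underline s=h[s/h],
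$$

and we denote by $\Phi_{s]}$ the closed span of the vectors $\varepsilon(\phi_{s]})$.

Let $\phi_h$ be obtained by averaging $\phi$ over each cell $[nh,(n+1)h)$. Then $\phi_h\to\phi$ in $L^2$, because averaging is a contraction and the convergence is clear for continuous functions with compact support.

The $(n+1)$-th site of the chain is embedded in the Fock space over $[nh,(n+1)h)$ by sending $\Omega$ to the vacuum and $v\in\mathcal H'$ to the one-particle vector $h^{-1/2}1_{[nh,(n+1)h)}v$. This makes $T\Phi$ a subspace of $\Phi$. Its orthogonal projection $P_h$, computed cell by cell, satisfies

$$
P_h\,\varepsilon(\phi)=\bigotimes_{n\ge0}\big(\Omega+\sqrt h\,\phi_h(nh)\big). \tag{2}
$$

Thus $P_hu_nP_h=u_nP_h$ is an operator on $\mathcal H_0\otimes\Phi$.

For $f\in\mathcal H_0\otimes\Phi$, define $f^\phi\in\mathcal H_0$ by

$$
\langle a,f^\phi\rangle=\langle a\otimes\varepsilon(\phi),f\rangle\qquad(a\in\mathcal H_0).
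$$

We use the same notation with $\mathcal H_0\otimes\mathcal H$ in place of $\mathcal H_0$. Note that $(Af)^\phi=Af^\phi$ when $A$ does not act on $\Phi$.

### III.2 The Langevin equation

The limit equation is

$$
dU_t=\sum_{i,j}L^i_jU_t\,da^i_j(t),\qquad U_0=I, \tag{E}
$$

where the $a^i_j$ are the quantum noises and $da^0_0(t)=dt$. We need only its weak form. By a *locally bounded solution* we mean a family of operators $U_t$ on $\mathcal H_0\otimes\Phi$, with locally bounded norms, such that $U_t$ acts as the identity on the Fock space over $[t,\infty)$ and

$$
(U_tf)^\phi=f^\phi+\int_0^t\langle\hat\phi(r)|L|\hat\psi(r)\rangle\,(U_rf)^\phi\,dr
\qquad\text{for } f=b\otimes\varepsilon(\psi). \tag{3}
$$

This is the formula for the matrix elements of a quantum stochastic integral.

The integral in (3) may be read weakly. Its integrand is dominated by a locally integrable function, so $t\mapsto(U_tf)^\phi$ is continuous and the integral is then a Bochner integral. If (3) holds for a dense set of $\phi$ and $\psi$, it holds for all of them by continuity.

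The following classical result is used only in Corollary 7 and Theorem 8, to provide the solution of (E). See [H-P] and [Pa2], or section 1 of [BGL] for this coordinate-free form, stated there for the adjoint equation.

**Theorem 1.** – *If $L$ is bounded and*

$$
L+L^*+L^*\Delta L=0=L+L^*+L\Delta L^*, \tag{4}
$$

*then (E) has a solution made of unitary operators.*

## IV. Convergence theorems

### IV.1 Convergence of matrix elements

**Theorem 2.** – *Assume (H), and let $U$ be a locally bounded solution of (E). Then for all $T>0$ and all $\phi,\psi\in L^2$,*

$$
\lim_{h\to0}\ \sup_{t\le T}\ \sup_{\|a\|,\|b\|\le1}
\Big|\big\langle a\otimes\varepsilon(\phi),\,(P_hu_{[t/h]}P_h-U_t)\,b\otimes\varepsilon(\psi)\big\rangle\Big|=0 .
$$

**Remark.** This contains Theorem 13 of [A-P], which is stated for bounded test functions and almost all $t$, under the stronger hypothesis recalled in section II.2.

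Fix $t\le T$, $\psi\in L^2$ and $b\in\mathcal H_0$ with $\|b\|\le1$. For $s\ge0$ put

$$
x(s)=U_{s\wedge t}\big(b\otimes\varepsilon(\psi_{s]})\big),\qquad
y(s)=u_{[(s\wedge t)/h]}P_h\big(b\otimes\varepsilon(\psi_{\underline s]})\big).
$$

Both vectors lie in $\mathcal H_0\otimes\Phi_{s]}$. As $s\to\infty$ they converge in norm to $U_t(b\otimes\varepsilon(\psi))$ and $u_{[t/h]}P_h(b\otimes\varepsilon(\psi))$, the vectors we wish to compare. The function $y$ is constant on each cell, and

$$
\|x(s)\|\le M:=\|\varepsilon(\psi)\|\,\sup_{r\le T}\|U_r\|.
$$

Define operators from $\mathcal H_0$ to $\mathcal H_0\otimes\mathcal H$ by

$$
B(r)=(\Delta+1_{r<t}\,L)\,|\hat\psi(r)\rangle,\qquad
B_h(r)=(\Delta+1_{r<\underline t}\,L_h)\,|\hat\psi_h(r)\rangle .
$$

**Lemma 3.** – *For all $s\ge0$ and all $\phi\in L^2$,*

$$
x(s)^\phi=b+\int_0^{s}\langle\hat\phi(r)|\,B(r)\,x(r)^\phi\,dr,\qquad
y(s)^\phi=b+\int_0^{\underline s}\langle\hat\phi(r)|\,B_h(r)\,y(r)^\phi\,dr .
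$$

**Proof**

We have $x(0)^\phi=y(0)^\phi=b$. Since $U_{s\wedge t}$ does not act on the field after time $s$,

$$
x(s)^\phi=\exp\Big(-\int_s^\infty\langle\phi(r),\psi(r)\rangle\,dr\Big)\,\big(U_{s\wedge t}(b\otimes\varepsilon(\psi))\big)^\phi .
$$

The product rule and (3) give the first equation, because $\langle\hat\phi(r)|\Delta|\hat\psi(r)\rangle=\langle\phi(r),\psi(r)\rangle I$.

By (2), one passes from $y(nh)$ to $y((n+1)h)$ by replacing $\Omega$ with $\Omega+\sqrt h\,\psi_h(nh)$ at site $n+1$ and then, if $nh<\underline t$, applying $\mathbb L_{n+1}$. These vectors lie in $\mathcal H_0\otimes T\Phi$, so testing them against $\varepsilon(\phi)$ amounts to testing against the product vector (2). Hence (1) gives

$$
y((n+1)h)^\phi-y(nh)^\phi
=h\,\langle\hat\phi_h(nh)|\,B_h(nh)\,y(nh)^\phi
=\int_{nh}^{(n+1)h}\langle\hat\phi(r)|\,B_h(r)\,y(r)^\phi\,dr .
$$

The last equality holds because $B_h$ and $y$ are constant on the cell. Summing over $n<[s/h]$ gives the second equation. ∎

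**Proof of Theorem 2**

We first compare the coefficients. The function

$$
\beta(r)=\|\psi(r)\|+1_{r<T}\,\|L\|\,\|\hat\psi(r)\|
$$

is square integrable and bounds $\|B(r)\|$. Let $\omega_h$ be the supremum of its $L^2$ norms over the cells. Then $\omega_h\to0$ by absolute continuity of the integral. From

$$
B-B_h=(\Delta+1_{r<\underline t}L_h)\,|\psi-\psi_h\rangle+1_{r<\underline t}\,(L-L_h)\,|\hat\psi\rangle+1_{\underline t\le r<t}\,L\,|\hat\psi\rangle
$$

we get, in the $L^2$ norm on $\mathbb R_+$,

$$
\|B-B_h\|_2\le\delta_h:=(1+\|L_h\|)\,\|\psi-\psi_h\|+\sqrt{T+\|\psi\|^2}\;\|L-L_h\|+\omega_h . \tag{5}
$$

The number $\delta_h$ does not depend on $t$ or $b$, and tends to $0$.

Now fix $s$ and subtract the two equations of Lemma 3:

$$
(x(s)-y(s))^\phi=\int_0^s\langle\hat\phi(r)|\,g(r)^\phi\,dr,\qquad
g=(B-1_{r<\underline s}B_h)\,x+1_{r<\underline s}\,B_h\,(x-y). \tag{6}
$$

For $r\ge T$ we have $\langle\Omega|g(r)=0$, since $\langle\Omega|\Delta=0$. So $\hat\phi(r)$ may be replaced in (6) by $1_{r<T}\,\Omega+\phi(r)$. With the seminorm $|f|=\|f^\phi\|/\|\varepsilon(\phi)\|\le\|f\|$ and the constant $c=T+\|\phi\|^2$, the Cauchy–Schwarz inequality gives

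$$
|x(s)-y(s)|^2\le c\int_0^s|g(r)|^2\,dr. \tag{7}
$$

Since $\int_0^s\|B-1_{r<\underline s}B_h\|^2\,dr\le\delta_h^2+\omega_h^2\le2\delta_h^2$, it follows that, for every $s$,

$$
|x(s)-y(s)|^2\le4cM^2\delta_h^2+2c\int_0^s\|B_h(r)\|^2\,|x(r)-y(r)|^2\,dr .
$$

As $\|B_h\|_2\le\|\beta\|_2+\delta_h$, Gronwall's lemma yields

$$
|x(s)-y(s)|\le2\sqrt c\,M\,\delta_h\,\exp\big(c\,(\|\beta\|_2+\delta_h)^2\big). \tag{8}
$$

The right-hand side is independent of $s$, $t$ and $b$, and tends to $0$ with $h$. Letting $s\to\infty$ proves the theorem. ∎

### IV.2 Strong convergence

The function $g$ in (6) does not depend on $\phi$. For this reason the same proof gives more.

**Theorem 4.** – *Under the assumptions of Theorem 2, for all $T>0$ and all $\psi\in L^2$,*

$$
\sup_{t\le T}\ \sup_{\|b\|\le1}\big\|(u_{[t/h]}P_h-U_t)\,b\otimes\varepsilon(\psi)\big\|=O(\delta_h)\qquad(h\to0),
$$

*where $\delta_h\to0$ is given by (5).*

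**Remark.** If $\psi$ is a step function with finitely many jumps, then $\|\psi-\psi_h\|$ and $\omega_h$ are $O(\sqrt h)$. The error is then $O(\sqrt h+\|L_h-L\|)$.

All we need is inequality (7) for the norm.

**Lemma 5.** – *Let $g$ be square integrable on $[0,s]$, with $g(r)\in\mathcal H_0\otimes\mathcal H\otimes\Phi_{r]}$ for all $r$ and $\langle\Omega|g(r)=0$ for $r\ge T$. Suppose that $w\in\mathcal H_0\otimes\Phi$ satisfies $w^\phi=\int_0^s\langle\hat\phi(r)|\,g(r)^\phi\,dr$ for all $\phi\in L^2$. Then*

$$
\|w\|^2\le(T+1)\int_0^s\|g(r)\|^2\,dr .
$$

**Proof**

Take a finite sum $f=\sum_ka_k\otimes\varepsilon(\phi^k)$ and put

$$
f_r=\sum_ka_k\otimes\varepsilon(\phi^k_{r]}),\qquad
F(r)=\sum_ka_k\otimes\big(1_{r<T}\,\Omega+\phi^k(r)\big)\otimes\varepsilon(\phi^k_{r]}).
$$

The assumptions give $\langle f,w\rangle=\int_0^s\langle F(r),g(r)\rangle\,dr$. From

$$
\|f_r\|^2=\sum_{k,l}\langle a_k,a_l\rangle\exp\int_0^r\langle\phi^k(\tau),\phi^l(\tau)\rangle\,d\tau
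$$

we see that, for almost all $r$,

$$
\|F(r)\|^2=1_{r<T}\,\|f_r\|^2+\frac{d}{dr}\|f_r\|^2 .
$$

Now $f_r$ is the orthogonal projection of $f$ onto $\mathcal H_0\otimes\Phi_{r]}$, so $\|f_r\|\le\|f\|$. Thus $\int_0^s\|F(r)\|^2dr\le(T+1)\|f\|^2$. We conclude by the Cauchy–Schwarz inequality and the density of such $f$. ∎

**Proof of Theorem 4**

The function $x$ is bounded, and weakly continuous by Lemma 3, hence strongly measurable. So the function $g$ of (6) is square integrable on $[0,s]$, and Lemma 5 applies to $w=x(s)-y(s)$. It gives (7) with the norm in place of $|\cdot|$ and with $c=T+1$. Estimate (8) follows as before, and we let $s\to\infty$. ∎

**Corollary 6.** – *If moreover $\sup_{nh\le T}\|u_n\|$ stays bounded as $h\to0$, then $u_{[t/h]}P_h$ converges strongly to $U_t$ on $\mathcal H_0\otimes\Phi$, uniformly for $t\le T$.*

**Proof**

The operators $u_{[t/h]}P_h-U_t$ are uniformly bounded, and Theorem 4 gives the convergence on a total set. ∎

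**Remarks**

– The case $t=0$ of Theorem 4 shows that $P_h\to I$ strongly. Hence Corollary 6 holds for any uniformly bounded extension of the $u_n$ from the chain to the field.

– Corollary 6 contains Theorem 16 of [A-P], with strong instead of weak convergence. It also gives the convergence in their Theorem 17, where (H) and (4) hold and $\mathbb L=I+\Theta L\Theta+O(h)$. Indeed, (4) gives

$$
(I+\Theta L\Theta)^*(I+\Theta L\Theta)=I+h\,\Theta L^*(I-\Delta)L\Theta ,
$$

so that $\|\mathbb L\|\le1+Ch$ and $\|u_n\|\le e^{Cnh}$.

The next statement contains Corollary 18 of [A-P].

**Corollary 7.** – *Assume (H) and that every $\mathbb L(h)$ is unitary. Then (E) has a unique locally bounded solution $U$, and this solution is unitary. The operators $u_{[t/h]}P_h$ converge strongly to $U_t$, locally uniformly in $t$. For every $t$ and every bounded operator $X$ on $\mathcal H_0\otimes\Phi$,*

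$$
(u_{[t/h]}P_h)^*\,X\,(u_{[t/h]}P_h)\longrightarrow U_t^*XU_t\quad\text{strongly.}
$$

**Proof**

The unitarity of $\mathbb L$ reads

$$
L_h+L_h^*+L_h^*\Theta^2L_h=0=L_h+L_h^*+L_h\Theta^2L_h^* .
$$

As $\Theta^2\to\Delta$ in norm, (4) holds, and Theorem 1 provides a unitary solution. By Corollary 6, every locally bounded solution is the strong limit of $v_h=u_{[t/h]}P_h$. This proves both the convergence and the uniqueness. Finally, for any vector $f$,

$$
\|(v_h^*-U_t^*)f\|^2\le2\|f\|^2-2\,\mathrm{Re}\,\langle f,v_hU_t^*f\rangle\longrightarrow0 .
$$

So the contractions $v_h^*$ converge strongly to $U_t^*$, and the last assertion follows. ∎

### IV.3 Weak coupling and low density

It remains to check (H) for the Hamiltonians of [A-P]. In the decomposition $\mathcal H_0\otimes\mathcal H=\mathcal H_0\oplus(\mathcal H_0\otimes\mathcal H')$ they are

$$
H=H_0\otimes I+I\otimes H_S+\frac1{\sqrt h}\begin{pmatrix}0&V^*\\V&0\end{pmatrix}+\frac1h\begin{pmatrix}0&0\\0&D\end{pmatrix},
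$$

where all the operators are bounded and $H_0$, $H_S$, $D$ are self-adjoint. Put $\tilde H=H_0+\langle\Omega,H_S\Omega\rangle I$ and

$$
K=\tilde H+V^*D^{-2}(\sin D-D)V,\qquad W=D^{-1}(e^{-iD}-I)V,\qquad S=e^{-iD}.
$$

The functions of $D$ are defined by their power series. The following result contains Theorem 19 of [A-P]. The series in its proof is known: see [Gou], and the Holevo transform of [BGL].

**Theorem 8.** – *For $\mathbb L=e^{-ihH}$ we have $\|L_h-L\|=O(\sqrt h)$, where*

$$
L=\begin{pmatrix}-iK-\frac12W^*W&-W^*S\\W&S-I\end{pmatrix}.
$$

*Hence all the conclusions of Corollary 7 hold.*

**Proof**

Write $hH=\Theta N_h\Theta$. Since $\sqrt h\,\Theta^{-1}=I-\Delta+\sqrt h\,\Delta$, we have

$$
N_h=N+O(\sqrt h),\qquad N=\begin{pmatrix}\tilde H&V^*\\V&D\end{pmatrix}.
$$

Also $\Theta^2=\Delta+O(h)$. The exponential series gives

$$
L_h=\sum_{m\ge1}\frac{(-i)^m}{m!}\,N_h(\Theta^2N_h)^{m-1}
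=\sum_{m\ge1}\frac{(-i)^m}{m!}\,N(\Delta N)^{m-1}+O(\sqrt h),
$$

because the first sum is a Lipschitz function of $(N_h,\Theta^2)$ on bounded sets. For $m\ge2$,

$$
N(\Delta N)^{m-1}=\begin{pmatrix}V^*D^{m-2}V&V^*D^{m-1}\\D^{m-1}V&D^m\end{pmatrix}.
$$

The second sum is therefore

$$
\begin{pmatrix}-i\tilde H+V^*D^{-2}(e^{-iD}-I+iD)V&\ \ V^*D^{-1}(e^{-iD}-I)\\D^{-1}(e^{-iD}-I)V&e^{-iD}-I\end{pmatrix}.
$$

This is the announced $L$, since

$$
-\tfrac12W^*W=V^*D^{-2}(\cos D-I)V,\qquad -W^*S=V^*D^{-1}(e^{-iD}-I).
$$

∎
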